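\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{lema}[teor]{Lemma}
\newtheorem{rem}[teor]{Remark}
\newenvironment{pf}[1]{\par\medskip\noindent{\bf Proof#1:}\ }{\hfill$\Box$\par\medskip}

\def\kk{\Bbbk}
\def\cO{{\mathcal O}}
\def\cI{{\mathcal I}}
\def\cS{{\mathcal S}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\fg{{\mathfrak g}}
\def\fq{{\mathfrak q}}
\def\fm{{\mathfrak m}}
\def\fS{{\mathfrak S}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\bS{{\mathbb S}}
\def\LL{{\mathbf L}}
\def\RG{{\rm R}\Gamma}
\def\Hb{\overline H}

\begin{document}
\title{The cohomology of all symmetric powers of the tautological bundle on the Hilbert scheme of points of a surface, in every characteristic}
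\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} {\small We describe $H^*(X^{[n]},S^kL^{[n]})$ for all $n$ and $k$, for any line bundle $L$ on a smooth projective surface $X$ in any characteristic, by means of determinantal sheaves on $S^kX$ that do not depend on $n$. If $H^1(\cO_X)=H^2(\cO_X)=0$, we prove that $\RG(X^{[n]},F(E^{[n]}))=\LL F(\RG(X,E))$ for every polynomial functor $F$ of degree at most $n$, over any noetherian ring. Over $\ZZ$, torsion of every prime order occurs.}

\section{Introduction}

Fix a smooth connected projective surface $X$ over an algebraically closed field $\kk$ of any characteristic, and integers $n,k\ge1$. The Hilbert scheme $X^{[n]}$ is a smooth projective variety of dimension $2n$, with a Hilbert--Chow morphism $HC:X^{[n]}\to S^nX$ (\cite[ch.~7]{BK}). Let $\Xi\subset X^{[n]}\times X$ be the universal subscheme, and let $\pi$, $p$ be the projections of the product to $X^{[n]}$ and $X$. A vector bundle $E$ on $X$ gives the tautological bundle $E^{[n]}=\pi_*(\cO_\Xi\otimes p^*E)$. For a line bundle $L$ we study
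$$H^*(X^{[n]},S^kL^{[n]}).$$

Over $\CC$, Danila computed these groups for $k=1$ (\cite{D1}), for $k=2$ and $n\le3$ (\cite{D2}), and in degree $0$ for $k\le n$ (\cite{D3}). Using Haiman's work \cite{Ha}, Scala settled $k=2$ for all $n$ (\cite{S1}) and gave an explicit spectral sequence when $n\le2$ or $k\le4$ (\cite{S2}; see also \cite{Kr}). Arbesfeld found the Euler characteristic when $\chi(\cO_X)=1$ and $k\le n$ (\cite{Ar}). Choi and Park treated all $k$ when $n\le3$ and $L$ is sufficiently positive (\cite{CP}).

\medskip
We put no restriction on $n$, $k$, $L$ or the characteristic. In small characteristic one cannot average over $\fS_n$ or $\fS_k$, and the answer itself changes. To state it, put $\Gamma^sV=(V^{\otimes s})^{\fS_s}$ for a vector space $V$. For a graded space $H=H^0\oplus H^1\oplus H^2$ put
$$\Gamma^sH=\bigoplus_{a+b+c=s}\Gamma^aH^0\otimes\Lambda^bH^1\otimes S^cH^2,$$
each summand lying in degree $b+2c$. Let $\bS^kH$ be the cohomology of the derived symmetric power $\LL S^k(H)$. It is obtained by applying $S^k$ to a cosimplicial vector space with cohomology $H$ (\cite{DP}, \cite{Il}). In characteristic $0$ both constructions give the graded symmetric power. Put $\Hb=H^*(X,\cO_X)/\kk$.

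For an affine open $U\subset X$, let $I_r\subset S^kH^0(U,L)$ be the degree $k$ part of the ideal of the symmetric algebra generated by the determinants
$$\det(a_is_j)_{0\le i,j\le r},\qquad a_i\in H^0(U,\cO),\quad s_j\in H^0(U,L).$$
We shall see that there is a coherent sheaf $\cS^k_r(L)$ on $S^kX$ with
$$H^0(S^kU,\cS^k_r(L))=S^kH^0(U,L)/I_r .$$
Its cohomology is $H^*(X,L^k)$ for $r=1$ and $\bS^kH^*(X,L)$ for $r\ge k$. The main results follow.

\begin{teor}[all $n$, $k$]\label{main}
The complex $\RG(X^{[n]},S^kL^{[n]})$ has an exhaustive filtration $0=\Phi_{-1}\subset\Phi_0\subset\dots\subset\Phi_{n-1}$ with
$$H^*(\Phi_s/\Phi_{s-1})=\Gamma^s\Hb\otimes H^*(S^kX,\cS^k_{n-s}(L)).$$
If $k\le n$, then $\Phi_{n-k}$ is a direct summand, with cohomology $\Gamma^{n-k}H^*(X,\cO_X)\otimes\bS^kH^*(X,L)$.
\end{teor}

On $X^{[r]}$ put $T_r=S^{k-r}L^{[r]}\otimes\det L^{[r]}\otimes\det\cO^{[r]}$, with $T_r=0$ for $r>k$.

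\begin{cor}\label{sum}
The formula
\begin{equation}\label{eq:sum}
H^*(X^{[n]},S^kL^{[n]})\simeq\bigoplus_{r=1}^n\Gamma^{n-r}\Hb\otimes H^*(S^kX,\cS^k_r(L))
\end{equation}
always holds in degree $0$. It holds in all degrees in each of the following cases:

{\rm(a)} $H^1(\cO_X)=H^2(\cO_X)=0$, where only the term $r=n$ remains;

{\rm(b)} $k\le2$;

{\rm(c)} $H^i(X^{[r]},T_r)=0$ for $i>0$ and $r\le n$, for instance if $L$ is a high power of an ample bundle.
\end{cor}

For $k=2\le n$ this reads
$$H^*(X^{[n]},S^2L^{[n]})\simeq\Gamma^{n-2}H^*(\cO_X)\otimes\bS^2H^*(L)\ \oplus\ \Gamma^{n-1}\Hb\otimes H^*(L^2),$$
which is the form that the theorems of Danila and Scala take in arbitrary characteristic. Over $\CC$, for fixed $n$ and sufficiently positive $L$, hypothesis (c) holds for all $k$, and $H^0(X^{[r]},S^kL^{[r]})=H^0(\sigma_r,\cO(k))$ for the $r$-secant variety $\sigma_r$ (\cite{CLPS}; see \cite[Thm.~2.2, Rem.~3.2]{CP}). So (\ref{eq:sum}) gives the cohomology groups expected in \cite[Rem.~3.2]{CP}, and also covers irregular surfaces. One would like (\ref{eq:sum}) to hold always, but it does not:

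\begin{prop}\label{counter}
Let $C$ be a complex elliptic curve and $\eta\in{\rm Pic}\,C$ of order $2$. Formula (\ref{eq:sum}) fails for $X=C\times\PP^1$, $L=\eta\boxtimes\cO(d)$ with $d\gg0$, $n=3$ and $k=4$.
\end{prop}

In case (a) with $k\le n$ we can treat all bundles, all functors and all base rings.

\begin{teor}[$k\le n$]\label{stable}
Let $X$ be a smooth projective family of surfaces over a noetherian ring, whose geometric fibres are connected and have $H^1(\cO)=H^2(\cO)=0$. Let $E$ be a vector bundle on $X$ and $F$ a homogeneous strict polynomial functor of degree $k\le n$. Then the evaluation map $\RG(X,E)\otimes\cO\to E^{[n]}$ induces an isomorphism
$$\LL F(\RG(X,E))\simeq\RG(X^{[n]},F(E^{[n]})).$$
\end{teor}

The range is optimal: for $F=S^k$, $k>n$ and $E$ a high power of an ample line bundle, the determinants above give a kernel on $H^0$.

\begin{cor}\label{torsion}
Let $X=\PP^2_\ZZ$, $L=\cO(-3)$ and $k\le n$. Let $SP^k$ be the $k$-th symmetric product of the $4$-sphere. Then
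$$H^i(X^{[n]},S^kL^{[n]})\simeq H^{i+2k}(SP^k,SP^{k-1};\ZZ).$$
If $k$ is prime, $H^3(X^{[n]},S^kL^{[n]})$ has an element of order $k$.
\end{cor}

Over $\CC$ this bundle has cohomology only in degree $2k$. So the formula of \cite{D2}, read with graded symmetric powers, is false in characteristic $2$, even for $\PP^2$ and $n=2$.

\medskip
The proofs run as follows. Let $S_\lambda$ denote the Schur functors, with $S_{(k)}=S^k$ and $S_{(1^k)}=\Lambda^k$. Section \ref{s2} proves a local statement, due over $\CC$ to Haiman and Scala (\cite{Ha}, \cite{S1}).

\begin{teor}\label{local}
Let $U={\rm Spec}\,R$ be a smooth affine surface over $\kk$, let $E_j$ be finitely many vector bundles on $U$, and put $\cE=\bigotimes_jS_{\lambda^j}(E_j^{[n]})$. Then $H^i(U^{[n]},\cE)=0$ for $i>0$, and the map
$$\Gamma^nR\otimes\bigotimes\nolimits_jS_{\lambda^j}H^0(U,E_j)\to H^0(U^{[n]},\cE)$$
is surjective.
\end{teor}

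In section \ref{s3} we filter the sections of $S^kL^{[n]}$ by the number of points that they involve, in the spirit of \cite{S2}. The graded pieces are identified by means of the discriminant divisor, which is used for secant varieties in \cite{CLPS}; compare also the determinantal ideals of \cite{AP}. Section \ref{s4} deduces Theorem \ref{main}, Corollary \ref{sum} and Proposition \ref{counter}. Section \ref{s5} proves Theorem \ref{stable} by an induction along nested Hilbert schemes, modelled on \cite{EGL}. We do not obtain an analogue of Theorem \ref{main} for general $F$.

\medskip
A line bundle $A$ on $X$ gives a line bundle $\cD^A$ on each $S^nX$, by descent of $A^{\boxtimes n}$, and hence on $X^{[n]}$. The twists by $\cD^A$ are the ones that occur in strange duality on the plane, which motivated \cite{D2}. For them we prove:

\begin{teor}[all $n$, $k$, $A$]\label{twist}
The complex $\RG(X^{[n]},S^kL^{[n]}\otimes\cD^A)$ has a finite decreasing filtration whose graded pieces have cohomology
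$$\Gamma^{n-r}H^*(X,A)\otimes H^*(X^{[r]},T_r\otimes\cD^A),\qquad 1\le r\le\min(n,k).$$
In particular it is acyclic if $H^*(X,A)=0$ and $n>k$.
\end{teor}

\section{Vanishing and generation on $U^{[n]}$}\label{s2}

This section proves Theorem \ref{local}. We combine three known tools: the moment map description of the Hilbert scheme (\cite{Na}, used for powers of the determinant in \cite{GG}), Teleman's weight argument \cite{Te}, and Donkin's use of good filtrations in invariant theory \cite{Do1}.

Call a strict polynomial functor of one or two variables {\it good} if its homogeneous components have finite filtrations with quotients $S_\lambda V$, respectively $S_\lambda V'\otimes S_\nu V$. We need two facts.

\smallskip
(G1) The functors $S^d(V'\otimes V)$ and $S_\lambda(V^{\oplus r})$ are good, and so are tensor products of good functors (\cite{ABW}, \cite{Bo}).

(G2) The group $H^q({\rm GL}(V),S_\lambda(V^*)\otimes S_\nu V)$ vanishes unless $q=0$ and $\lambda=\nu$ has at most $\dim V$ parts. In that case it is the line spanned by the natural transformation $S_\lambda(V^*)^*\to S_\lambda V$ (\cite[II.4.13]{Ja}).

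\smallskip
We first take $U={\mathbb A}^2$ and $E_j=\cO^{r_j}$. Then $\cE=F(\cO^{[n]})$ for the good functor $F(V)=\bigotimes S_{\lambda^j}(V^{\oplus r_j})$. In this section $k\ge0$ is its degree. Put $V=\kk^n$, $G={\rm GL}(V)$, $\fg={\rm End}\,V\simeq\fg^*$, and
$$N=\fg\oplus\fg\oplus V\oplus V^*,\qquad \mu:N\to\fg,\quad\mu(\alpha,\beta,v,w)=[\alpha,\beta]+vw.$$
Let $N^\circ$ be the open set where $v$ generates $V$ under $\alpha$ and $\beta$. We write $H^*_G$ for the cohomology of quotient stacks.

\begin{lema}\label{frame}
The map $\mu$ is smooth on $N^\circ$. Its zero scheme there lies in $\{w=0\}$ and is the frame bundle of $\cO^{[n]}$.
\end{lema}

\begin{lema}\label{window}
For $W=\Lambda^a\fg\otimes F(V)$, the restriction $H^*(G,\kk[N]\otimes W)\to H^*_G(N^\circ,\cO\otimes W)$ is bijective.
\end{lema}

\begin{lema}\label{gfd}
We have $H^q(G,\kk[N]\otimes\Lambda^a\fg\otimes F(V))=0$ for $q\ge\max(a,1)$.
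\end{lema}

\begin{lema}\label{sep}
Let $L$ be a line bundle on a smooth affine surface, and $F$ a homogeneous strict polynomial functor of degree $k$. If $f\in F(H^0(L))$ vanishes in $F(H^0(L|_Z))$ for every set $Z$ of $k$ distinct points, then $f=0$.
\end{lema}

The lemmas are proved after the theorem.

\begin{pf}{ of Theorem \ref{local}}
{\it Vanishing on the plane.} By Lemmas \ref{frame} and \ref{window}, the Koszul complex of $\mu$ gives a spectral sequence
\begin{equation}\label{eq:ss}
E_1^{-a,q}=H^q(G,\kk[N]\otimes\Lambda^a\fg\otimes F(V))\Longrightarrow H^{q-a}(U^{[n]},\cE).
\end{equation}
By Lemma \ref{gfd}, every nonzero term other than $E_1^{0,0}$ has negative total degree. So the higher cohomology vanishes, and $M_n=H^0(U^{[n]},\cE)$ is a quotient of $E_1^{0,0}$. Since $w=0$ on the frame bundle, $M_n$ is a quotient of the space $A_n$ of equivariant polynomial maps $c:\fg\oplus\fg\oplus V\to F(V)$.

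Pull-back to the space of $n$ distinct ordered points, whose complement in $U^n$ has codimension $2$, embeds $M_n$ in $R^{\otimes n}\otimes F(\kk^n)$. The map $A_n\to M_n$ is then evaluation at diagonal $\alpha,\beta$ and $v=(1,\dots,1)$.

\smallskip
{\it Generation for large $n$.} Grade everything by the dilations of the plane. We claim that $\theta_n:\Gamma^nR\otimes F(R)\to M_n$ is bijective in degree $d$ when $n\ge k+d$.

Let $\sum g_i\otimes f_i$ be in the kernel, with the $g_i$ linearly independent and of degree $\le d$. Fix the first $k$ points to be a set $Z$ of distinct points, and project $F(\kk^n)$ to $F(\kk^k)$. A monomial of degree $\le d$ involves at most $d\le n-k$ points. Looking at terms of top degree, we see that the symmetric polynomials $g_i(Z,\cdot)$ in the other points are still independent. So each $f_i$ vanishes on $Z$, and $f_i=0$ by Lemma \ref{sep}. Thus $\theta_n$ is injective in degree $d$.

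In characteristic $0$ it is also surjective. Indeed $F$ is then a sum of summands of $V^{\otimes k}$. By the first fundamental theorem of invariant theory, the equivariant maps to $V^{\otimes k}$ are spanned by products of traces of words in $\alpha,\beta$ with tensors $u_1v\otimes\dots\otimes u_kv$, where the $u_i$ are words.

It remains to see that $\dim(M_n)_d$ does not depend on $\kk$. Give $\alpha,\beta,v,w$ degrees $1,1,0,2$, and give $\Lambda^a\fg$ degree $2a$. Then $\dim(M_n)_d$ is the Euler characteristic of the degree $d$ part of (\ref{eq:ss}). Only the part of the coefficients fixed by the centre of $G$ contributes, and it has finite dimension. By the sequence (\ref{eq:kos}) below and (G2), this Euler characteristic is an alternating sum of multiplicities in good filtrations. These depend only on characters, which proves the claim.

\smallskip
{\it Generation for all $n$.} For $n'>n$, let $\iota:\kk^n\to\kk^{n'}$ and $\varpi:\kk^{n'}\to\kk^n$ be the standard inclusion and projection. Consider the map
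$$A_{n'}\to A_n,\qquad c\mapsto F(\varpi)\,c(\alpha\oplus0,\beta\oplus0,v\oplus0).$$
It is induced by $(\iota^*,\varpi)$ on the invariants of a good functor of $(V^*,V)$. By (G2), taking invariants is exact on the good filtration, and the map is onto on each quotient because $\varpi\iota={\rm id}$. So it is onto.

Equivariance under ${\rm diag}(1_n,t\cdot1_{n'-n})$ shows that $v\oplus0$ may be replaced here by $v\oplus(1,\dots,1)$. Hence putting the last $n'-n$ points at the origin and applying $F(\varpi)$ defines a graded surjection $M_{n'}\to M_n$. It sends the image of $\theta_{n'}$ into that of $\theta_n$. So $\theta_n$ is onto in every degree.

\smallskip
{\it Arbitrary $U$.} Since $HC$ is proper and $S^nU$ is affine, both assertions can be checked after completing at a closed point $z\in S^nU$. Identify the formal neighbourhood of ${\rm supp}\,z$ with that of a finite subset of the plane, and trivialize the $E_j$ on it. Over each infinitesimal neighbourhood of $HC^{-1}(z)$, the universal subscheme lies in an infinitesimal neighbourhood $Z$ of ${\rm supp}\,z$. Our choices therefore identify the completions of $HC$ and $\cE$ with those for the plane. They also identify, to each finite order, the images of the maps in the statement, because on both surfaces $H^0(E_j)\to H^0(E_j|_Z)$ is onto. The theorem on formal functions finishes the proof.
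\end{pf}

\begin{pf}{ of Lemma \ref{frame}}
A matrix orthogonal to the image of $d\mu$ for the trace form commutes with $\alpha,\beta$ and kills $v$. On $N^\circ$ it must be zero, so $\mu$ is smooth there. If $\mu=0$, then $[\alpha,\beta]$ has rank at most $1$. This implies, in any characteristic, that $\alpha$ and $\beta$ are simultaneously triangularizable (\cite{Gu}). For each word $u$ we get $wuv=-{\rm tr}(u[\alpha,\beta])=0$, so $w=0$. The zero scheme is reduced, hence equal to the subscheme of $N^\circ$ defined by $w=0$ and $[\alpha,\beta]=0$. That scheme represents subschemes $Z$ of length $n$ with a basis of $H^0(\cO_Z)$.
\end{pf}

\begin{pf}{ of Lemma \ref{window}}
Let $N_m$ be the open set where $v$ generates a subspace of dimension at least $m$. Thus $N_0=N$ and $N_n=N^\circ$. Fix $m<n$. It suffices to show that the equivariant cohomology of $\cO\otimes W$ on $N_m$ with supports in $\Sigma=N_m\setminus N_{m+1}$ vanishes.

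Write $V=V'\oplus V''$ with $\dim V'=m$. Let $Q\subset G$ be the stabilizer of $V'$, with Lie algebra $\fq$. Let $\gamma$ be the cocharacter with weight $0$ on $V'$ and weight $1$ on $V''$. The weights $\le0$ of $N$ span $Y=\fq\oplus\fq\oplus V'\oplus V^*$. The open set $Y^\circ=Y\cap N_m$ is the preimage of an open subset of the weight $0$ part of $Y$.

The map $G\times^QY^\circ\to N_m$ is proper. It is a monomorphism, since in any family the subbundle $V'$ is recovered as the one generated by $v$. So it identifies $\Sigma$ with the smooth variety $G\times^QY^\circ$. On $Y^\circ$ the normal bundle $\cN$ of $\Sigma$ fits into
$$0\to\fg/\fq\otimes\cO\to N/Y\otimes\cO\to\cN\to0.$$
The only nonzero local cohomology sheaf of $\cO$ along $\Sigma$ has an increasing exhaustive filtration with quotients $\det\cN\otimes\Gamma^t\cN$, $t\ge0$. We must therefore show that
\begin{equation}\label{eq:loc}
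H^*_Q(Y^\circ,\det\cN\otimes\Gamma^t\cN\otimes W)=0.
\end{equation}

Cover $Y^\circ$ by preimages of affine open subsets of the weight $0$ part. Their coordinate rings have weights $\ge0$. So do $F(V)$ and the sections of $\Gamma^t\cN$, which is a quotient of $\Gamma^t(N/Y)\otimes\cO$. The spaces $N/Y$ and $\fg/\fq$ have weight $1$, so $\det\cN$ has a generator of weight $(m+1)(n-m)$. The weights of $\Lambda^a\fg$ are $\ge-m(n-m)$. Hence all weights of $M=H^*(Y^\circ,\det\cN\otimes\Gamma^t\cN\otimes W)$ are at least $n-m>0$.

The coordinate ring of the unipotent radical $Q_u$ has weights $\ge0$. The Hochschild complex then shows that $H^*(Q_u,M)$ has positive weights. Since $\gamma$ is central in $Q/Q_u$, we get $H^*(Q,M)=0$, and (\ref{eq:loc}) follows.
\end{pf}

\begin{pf}{ of Lemma \ref{gfd}}
We prove the statement with $\kk[N]\otimes F(V)$ replaced by any good functor of $(V^*,V)$, by induction on $a$. For $a=0$ it is (G2). For $a\ge1$ tensor that functor with the exact Koszul sequence
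\begin{equation}\label{eq:kos}
0\to\Lambda^a\fg\to\Lambda^{a-1}\fg\otimes S^1\fg\to\dots\to\Lambda^{a-j}\fg\otimes S^j\fg\to\dots\to S^a\fg\to0.
\end{equation}
By (G1) and induction, the term of index $j\ge1$ has cohomology in degrees $\le a-j$. It sits in degree $j-1$ of the resolution. So the first term has cohomology in degrees $\le a-1$.
\end{pf}

\begin{pf}{ of Lemma \ref{sep}}
The element $f$ lies in $F(P)$ for some $P\subset H^0(L)$ of finite dimension. For a large finite set $Z'$, the map $P\to H^0(L|_{Z'})\simeq\kk^{Z'}$ is a split injection, so $F(P)\subset F(\kk^{Z'})$. Each weight space of $F(\kk^{Z'})$ involves at most $k$ coordinates, and so injects into some $F(\kk^Z)$.
\end{pf}

\section{Two filtrations of $H^0(U^{[n]},S^kL^{[n]})$}\label{s3}

In this section $U={\rm Spec}\,R$ is an affine open subset of $X$ containing a fixed point $o$, with ideal $\fm\subset R$. Put $P=H^0(U,L)$ and $M_n=H^0(U^{[n]},S^kL^{[n]})$. All constructions commute with shrinking $U$.

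On the space of $n$ distinct ordered points, $S^kL^{[n]}$ becomes the sum of the bundles $L^{\kappa_1}\boxtimes\dots\boxtimes L^{\kappa_n}$ with $\sum\kappa_j=k$. Their sections extend to $U^n$. Put
$$C_r=\bigoplus_{\kappa_1+\dots+\kappa_r=k,\ \kappa_j>0}H^0(U^r,L^{\kappa_1}\boxtimes\dots\boxtimes L^{\kappa_r}).$$
The summands that involve exactly the first $r$ points give the {\it components}
$$m_r\in C_r\otimes\Gamma^{n-r}R\qquad(1\le r\le n)$$
of a section $m\in M_n$. By symmetry they determine $m$. Put
$$M_n^r=\{m\in M_n:\ m_1=\dots=m_{r-1}=0\},\qquad J_r=M_r^r\subset C_r.$$

The section defined by $f\in S^kP$ has components $f_r\otimes1$, where $f_r=(f_\kappa)\in C_r$ does not depend on $n$. The ring $\Gamma^kR$ acts on $S^kP$, and
\begin{equation}\label{eq:lin}
(hf)_\kappa(x_1,\dots,x_r)=h\Bigl(\sum\kappa_jx_j\Bigr)f_\kappa(x_1,\dots,x_r)\qquad(h\in\Gamma^kR).
\end{equation}

\begin{prop}\label{disc}
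{\rm(i)} As a $\Gamma^rR$-module, $J_r\simeq H^0(U^{[r]},T_r)$.

{\rm(ii)} The map $f\mapsto f_r$ sends $I_{r-1}$ onto $J_r$.

{\rm(iii)} We have $I_r=\{f\in S^kP:\ f_1=\dots=f_r=0\}$.
\end{prop}

\begin{pf}{}
Define $\delta:\det\cO^{[r]}\otimes\det L^{[r]}\to S^rL^{[r]}$ by
$$\delta(a_1\wedge\dots\wedge a_r\otimes s_1\wedge\dots\wedge s_r)=\det(a_is_j).$$
View it on the total space of $(L^{[r]})^*$, a smooth variety. At a point $(Z,\varphi)$ it is the determinant of the pairing $(a,s)\mapsto\varphi(as)$. For reduced $Z$ this is the product of the $r$ coordinates of $\varphi$. For Gorenstein $Z$ it is nonzero for general $\varphi$. The other $Z$ form a subset of codimension at least $2$, by the elementary estimate (\ref{eq:dim}) below. So every component of the divisor of $\delta$ dominates $U^{[r]}$, and this divisor is reduced.

An element of $M_r$ lies in $J_r$ exactly when it is divisible by the product of the coordinates over every reduced $Z$. By the above, this means that it is divisible by $\delta$. This proves (i).

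By Theorem \ref{local}, the image of $S^{k-r}P\otimes\Lambda^rP\otimes\Lambda^rR$ generates $H^0(U^{[r]},T_r)$ over $\Gamma^rR$. That image is already a $\Gamma^rR$-module: on distinct points the map $\Lambda^rR\to H^0(\det\cO^{[r]})$ is antisymmetrization, which commutes with multiplication by symmetric functions. Multiplying by $\delta$, we see that the image of $I_{r-1}$ in $M_r$ is exactly $J_r$. This is (ii).

Let $K_r$ be the right side of (iii). By (ii), $K_{r-1}=I_{r-1}+K_r$. By Lemma \ref{sep}, $K_r=0=I_r$ for $r\ge k$. Since $I_r\subset I_{r-1}$, descending induction gives (iii).
\end{pf}

The spaces $S^kP$ are the sections over $S^kU$ of a coherent sheaf on $S^kX$, namely the $\fS_k$-coinvariants of the direct image of $L^{\boxtimes k}$. By (iii) and (\ref{eq:lin}), $I_r$ is the kernel of a map of coherent sheaves. So the sheaves $\cS^k_r(L)$ exist. Note that $I_0=S^kP$ and
\begin{equation}\label{eq:gr}
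I_{r-1}/I_r\simeq H^0(U^{[r]},T_r).
\end{equation}

For $g\in\Gamma^s\fm$ put $g^{(l)}=\sum_{i_1<\dots<i_s\le l}g(x_{i_1},\dots,x_{i_s})\in\Gamma^lR$, which is zero if $s>l$. Since $R=\kk\oplus\fm$, this identifies $\Gamma^lR$ with $\bigoplus_{s\le l}\Gamma^s\fm$. Let $\Gamma^l_{\le s}$ be the sum of the terms of index at most $s$. Then
\begin{equation}\label{eq:tri}
g^{(n)}-1\otimes g^{(n-r)}\in\Gamma^rR\otimes\Gamma^{n-r}_{\le s-1}.
\end{equation}
The second filtration is
$$\Phi_sM_n=\{m\in M_n:\ m_r\in C_r\otimes\Gamma^{n-r}_{\le s}\ \mbox{ for all }r\}.$$

\begin{prop}\label{filt}
{\rm(i)} The map $m\mapsto m_r$ induces $M_n^r/M_n^{r+1}\simeq J_r\otimes\Gamma^{n-r}R$.

{\rm(ii)} For $0\le s<n$, the map $g\otimes f\mapsto g^{(n)}f$ induces $\Gamma^s\fm\otimes(S^kP/I_{n-s})\simeq\Phi_sM_n/\Phi_{s-1}M_n$.

{\rm(iii)} If $k\le n$, there is a natural map $\tau:M_n\to S^kP\otimes\Gamma^{n-k}R$ that restricts to an isomorphism on $\Phi_{n-k}M_n$.
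\end{prop}

\begin{pf}{}
Let $m\in M_n^r$. By Theorem \ref{local}, $m=\sum g_if_i$ with $g_i\in\Gamma^nR$ and $f_i\in S^kP$. For $z\in S^{n-r}U$, the section $\sum g_i(\cdot+z)f_i\in M_r$ has components $m_t(\cdot\,;\cdot+z)$, $t\le r$. So it lies in $J_r$. As this holds for all $z$, we get $m_r\in J_r\otimes\Gamma^{n-r}R$.

Conversely, let $f\in I_{r-1}$ and $g\in\Gamma^s\fm$. Then $g^{(n)}f\in M_n^r\cap\Phi_sM_n$. Since $J_r$ is a $\Gamma^rR$-module, (\ref{eq:tri}) shows that its $r$-th component is $f_r\otimes g^{(n-r)}$ modulo $J_r\otimes\Gamma^{n-r}_{\le s-1}$. By Proposition \ref{disc}(ii) and induction on $s$, the map
$$\Gamma^n_{\le s}\cdot I_{r-1}\to J_r\otimes\Gamma^{n-r}_{\le s},\qquad m\mapsto m_r,$$
is onto. This proves (i).

It also lets us remove the components of an element of $\Phi_sM_n$ one after another, starting with $r=1$. Hence $\Phi_sM_n=\Gamma^n_{\le s}\cdot S^kP$, and $\Gamma^s\fm\otimes S^kP$ maps onto $\Phi_sM_n/\Phi_{s-1}M_n$. By definition this quotient embeds in $\bigoplus_{r\le n-s}C_r\otimes\Gamma^s\fm$. By (\ref{eq:tri}), the image of $g\otimes f$ there is $(f_r\otimes g)_r$. Proposition \ref{disc}(iii) now gives (ii).

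For (iii), let $\Gamma^nR\subset\Gamma^kR\otimes\Gamma^{n-k}R$ act on $S^kP\otimes\Gamma^{n-k}R$, and put $\tau(\sum g_if_i)=\sum g_i\cdot(f_i\otimes1)$. By (\ref{eq:lin}), the $\kappa$-component of the right side at $(x_1,\dots,x_r;z)$ equals the $\kappa$-component of $m=\sum g_if_i$ at $(x_1,\dots,x_r;\sum(\kappa_j-1)x_j+z)$. An element of $S^kP$ is determined by its components, so $\tau$ is well defined. By (ii), $\Phi_{n-k}M_n=\bigoplus_{s\le n-k}\Gamma^s\fm\otimes S^kP$. On this space $\tau$ is unitriangular, by (\ref{eq:tri}) with $r=k$.
\end{pf}

\section{The computation of $H^*(X^{[n]},S^kL^{[n]})$}\label{s4}

We now pass from $U$ to $X$. Choose a finite cover of $X$ by affine open sets $U_i\ni o$ such that any $n+k$ points lie in a single $U_i$. Then the $U_i^{[n]}$ cover $X^{[n]}$. Likewise the affine sets $S^aU_i\times S^bU_i$ cover $S^aX\times S^bX$ when $a+b\le n+k$. In both cases, intersections come from intersections of the $U_i$.

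Let $F=\Gamma^s$ or $S^s$, and let $\cE$ be a quasi-coherent sheaf on $X$. Taking invariants or coinvariants in the direct image of $\cE^{\boxtimes s}$ gives a sheaf $F\langle\cE\rangle$ on $S^sX$, with sections $F(H^0(U,\cE))$ over $S^sU$. The next lemma is a form of Deligne's symmetric K\"unneth formula (SGA~4, XVII, 5.5).

\begin{lema}\label{kun}
We have $H^*(S^sX,S^s\langle\cE\rangle)=\bS^sH^*(X,\cE)$ and $H^*(S^sX,\Gamma^s\langle\cE\rangle)=\Gamma^sH^*(X,\cE)$.
\end{lema}

\begin{pf}{}
We may assume that the $S^sU_i$ cover $S^sX$. Let ${\mathcal C}^\bullet$ be the cosimplicial \v Cech resolution of $\cE$. Over $U_i$, the augmented object $\cE\to{\mathcal C}^\bullet$ has an extra codegeneracy, which any functor preserves. So $F\langle{\mathcal C}^\bullet\rangle$ resolves $F\langle\cE\rangle$. Each $F\langle{\mathcal C}^q\rangle$ is a direct image from the affine scheme $S^s(\coprod U_{i_0}\cap\dots\cap U_{i_q})$. It is therefore acyclic, with sections $F(H^0({\mathcal C}^q))$. Thus $\RG(F\langle\cE\rangle)=\LL F(\RG(\cE))$.

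For $F=\Gamma^s$, expand on the direct sum $H^0\oplus H^1[-1]\oplus H^2[-2]$. Then use $\LL\Gamma^b(V[-1])=\Lambda^bV[-b]$ and $\LL\Gamma^c(V[-2])=S^cV[-2c]$, the duals of the d\'ecalage formulas (\cite[I.4.3.2.1]{Il}).
\end{pf}

\begin{pf}{ of Theorem \ref{main}}
By Theorem \ref{local}, the \v Cech complex of $U\mapsto M_n$ computes $\RG(X^{[n]},S^kL^{[n]})$. Let $\Phi_s$ be the \v Cech complex of $U\mapsto\Phi_sM_n$. By Proposition \ref{filt}(ii), $\Phi_s/\Phi_{s-1}$ computes the cohomology of $\Gamma^s\langle\fm\rangle\boxtimes\cS^k_{n-s}(L)$ on $S^sX\times S^kX$, where $\fm$ is now the ideal sheaf of $o$. Since $H^*(X,\fm)=\Hb$, Lemma \ref{kun} gives the first assertion. The second follows in the same way from Proposition \ref{filt}(iii).
\end{pf}

\begin{pf}{ of Corollary \ref{sum}}
For $s>0$ the space $\Gamma^s\Hb$ lies in positive degrees, and it is zero in case (a). This proves (a) and the statement in degree $0$. In case (b) with $n\ge k$, at most one graded piece lies outside the summand $\Phi_{n-k}$; the case $n=1$ is trivial.

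In case (c), (\ref{eq:gr}) shows that $\cS^k_r(L)$ has no higher cohomology for $r\le n$, and that $H^0(\cS^k_n(L))\to H^0(\cS^k_r(L))$ is onto. The multiplication map $\Gamma^s\fm\otimes(S^kP/I_n)\to\Phi_sM_n$ then shows that $H^*(\Phi_s)\to H^*(\Phi_s/\Phi_{s-1})$ is onto for each $s$. This gives (\ref{eq:sum}). Finally, replacing $L$ by $L\otimes A$ twists the sheaves $I_{r-1}/I_r$ on $S^kX$ by $\cD^A$, which is ample if $A$ is. So Serre vanishing gives the hypothesis of (c) for high powers of an ample bundle.
\end{pf}

\begin{pf}{ of Theorem \ref{twist}}
By Theorem \ref{local} we may replace $S^kL^{[n]}$ by the sheaf $HC_*S^kL^{[n]}$. The modules $M_n^r$ define a filtration of it by coherent subsheaves. By Propositions \ref{disc}(i) and \ref{filt}(i), the $r$-th quotient is the direct image of $HC_*T_r\boxtimes\cO$ under the finite map $S^rX\times S^{n-r}X\to S^nX$. This map pulls $\cD^A$ back to $\cD^A\boxtimes\cD^A$. Since $\cD^A=\Gamma^{n-r}\langle A\rangle$ on $S^{n-r}X$, Lemma \ref{kun} concludes.
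\end{pf}

\begin{rem}
{\rm The direct summand of Theorem \ref{main} has no analogue for general $A$, although one is stated in the 2001 preprint of \cite{D2}. Take $X=\PP^2$, $L=\cO(2)$, $A=\cO(-1)$ and $n=k=2$. Then $T_2\otimes\cD^A$ is the bundle $T_2$ attached to $\cO(1)$. It is acyclic by (\ref{eq:gr}), because $S^2H^0(\cO(1))=H^0(\cO(2))$. So $S^2L^{[2]}\otimes\cD^A$ is acyclic, while $S^2H^0(L\otimes A)\ne0$.}
\end{rem}

\begin{pf}{ of Proposition \ref{counter}}
If (\ref{eq:sum}) held, a dimension count would show that $H^*(\Phi_0)\to H^*(X^{[3]},S^4L^{[3]})$ is injective. We show that it is not.

Let $Y\subset X^4$ be the reduced big diagonal. Let $W\subset S^3X\times X^4$ be the reduced locus where $y_1,\dots,y_4$ lie in the support of the cycle. By Theorem \ref{local}, $H^0(U^{[3]},(L^{[3]})^{\otimes4})$ is the quotient of $\Gamma^3R\otimes P^{\otimes4}$ by the sections that vanish on $W$. So our map is the $\fS_4$-invariant part of the pull-back $H^*(Y,L^{\boxtimes4})\to H^*(W,L^{\boxtimes4})$.

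Write ${\mathcal R}^i(\cdot)$ for the direct images of $\eta^{\boxtimes4}$ on $(\PP^1)^4$. By Serre's theorems on $S^4\PP^1$, it suffices to find a nonzero germ in the kernel of ${\mathcal R}^2(Y)\to{\mathcal R}^2(W)$ at a point $(a,a,b,b)$, $a\ne b$, that is invariant under the stabilizer $\fS_2\times\fS_2$.

Over a neighbourhood of this point, $Y$ is the union of $Y_1=\{y_1=y_2\}$ and $Y_2=\{y_3=y_4\}$. They meet transversally in $Y_0=\{(u,u,v,v)\}$. The scheme $W$ has three components there:

$\bullet$ the graph $W_1$ of $y_1+y_3+y_4$ over $Y_1$;

$\bullet$ the graph $W_2$ of $y_1+y_2+y_3$ over $Y_2$;

$\bullet$ the variety $W_0\simeq Y_0\times X$ of cycles $u+v+z$ over $Y_0$.

\noindent The first two are disjoint. They meet $W_0$ in the reduced subschemes $z=v$ and $z=u$ respectively. We get two exact sequences
$$0\to\cO_Y\to\cO_{Y_1}\oplus\cO_{Y_2}\to\cO_{Y_0}\to0,\qquad
0\to\cO_W\to\cO_{W_1}\oplus\cO_{W_2}\oplus\cO_{W_0}\to\cO_{Y_0}^{\oplus2}\to0,$$
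whose last maps are $f_1-f_2$ and $(f_1-f_0|_{z=v},\,f_2-f_0|_{z=u})$. The first sequence maps to the second by $(f_1,f_2)\mapsto(f_1,f_2,f_2|_{Y_0})$ and $c\mapsto(c,0)$.

Since $\eta$ is acyclic, ${\mathcal R}^*(Y_1)={\mathcal R}^*(Y_2)=0$, so ${\mathcal R}^1(Y_0)\simeq{\mathcal R}^2(Y)$. On $Y_0$ and $W_0$ the bundle $\eta^{\boxtimes4}$ is trivial. Take $0\ne h\in H^1(C,\cO)$, with pull-backs $h_u,h_v,h_z$. The class $c=h_v-h_u$ is a nonzero invariant germ of ${\mathcal R}^1(Y_0)$. But $(c,0)$ is the image of $h_u-h_z\in{\mathcal R}^1(W_0)$. So $c$ maps to zero in ${\mathcal R}^2(W)$.
\end{pf}

\section{Results for $H^*(X^{[n]},F(E^{[n]}))$ for general $F$}\label{s5}

This section proves Theorem \ref{stable} and Corollary \ref{torsion}. A strict polynomial functor $F$, in one or several variables, has a derived functor $\LL F$ on perfect complexes (\cite[I.4]{Il}, \cite{BGMN}). We use the following standard facts.

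\smallskip
(D1) Forming $\LL F$ commutes with pull-back and with tensor products of functors. It turns short exact sequences of functors into triangles. If $F$ has degree $k$ and $\cM$ is a line bundle, then $\LL F(C\otimes\cM)=\LL F(C)\otimes\cM^k$.

(D2) Write $F(V'\oplus V'')=\bigoplus F_{a,b}(V',V'')$ according to bidegree. A triangle $C'\to C\to C''$ gives a finite filtration of $\LL F(C)$ with graded pieces $\LL F_{a,b}(C',C'')$. It begins with $\LL F(C')$ and ends with $\LL F(C'')$.

(D3) For a complex of bundles $\cV\to\cW$ in degrees $-1,0$, the functors $\LL S^t$ and $\LL\Lambda^t$ are given by the Koszul complexes with terms $\Lambda^j\cV\otimes S^{t-j}\cW$ and $\Gamma^j\cV\otimes\Lambda^{t-j}\cW$ in degree $-j$.

(D4) Over $\kk$, every strict polynomial functor is obtained from tensor products of exterior powers of its variables, of the same multidegree, by shifts, cones and summands. Indeed every indecomposable tilting object is a summand of such a product (\cite{Do2}).

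\smallskip
We first work over $\kk$ and assume $\Hb=0$. Theorem \ref{local} and Lemma \ref{kun} then give
\begin{equation}\label{eq:O}
\RG(X^{[n]},\cO)=\kk\qquad(n\ge0).
\end{equation}
Let $\cI$ be the ideal sheaf of $\Xi$. For a perfect complex $E$ on $X$ put $\cI_E=R\pi_*(\cI\otimes p^*E)$, with the derived tensor product. For $E=\cO_x$ we get the derived restriction $\cI_x$ of $\cI$ to $X^{[n]}\times\{x\}$. A prime denotes the same objects for $n-1$ points.

\begin{prop}\label{acyclic}
If $F$ is homogeneous of degree $k$, with $1\le k\le n$, then $\LL F(\cI_E)$ is acyclic on $X^{[n]}$ for every perfect complex $E$.
\end{prop}

The proof uses the scheme $X^{[n-1,n]}$ of pairs $Z'\subset Z$. The kernel of $\cO_Z\to\cO_{Z'}$ defines a map $\xi:X^{[n-1,n]}\to X$ and a line bundle $\cM$. Omitting pull-backs, we have a triangle
\begin{equation}\label{eq:hecke}
\cM\otimes\xi^*E[-1]\to\cI_E\to\cI'_E.
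\end{equation}
Let $\sigma=(Z',\xi)$ and $\rho=(Z,\xi)$ be the maps to $X^{[n-1]}\times X$ and $X^{[n]}\times X$. The next lemma is known (compare \cite{ES}, \cite{Ji}). We check at the end that it holds in any characteristic.

\begin{lema}\label{nested}
{\rm(i)} For $t\ge0$, $R\sigma_*\cM^t=\LL S^t\cI'$.

{\rm(ii)} For $t\ge2$, $R\rho_*(\cM\otimes\xi^*\omega_X)^{t-1}=(\LL\Lambda^t\cI)[2-t]$. The cone of $\cO\to R\rho_*\cO$ is $\cI[1]$.
\end{lema}

\begin{pf}{ of Proposition \ref{acyclic}}
We use induction on $k$, for all $n\ge k$ at once. Several variables can always be merged into one: for instance $F(V',V'')$ is a summand of $F(V'\oplus V'',V'\oplus V'')$.

Call $E$ {\it negligible} if
$$\Theta(E)=\RG(X^{[n]},\LL F(\cI_E,\cI_{E'}))$$
vanishes for every perfect $E'$ and every $F$ of bidegree $(a,k-a)$ with $a\ge1$. Let $E_1\to E_2\to E_3$ be a triangle. By (D2), $\Theta(E_1)\simeq\Theta(E_2)$ if $E_3$ is negligible, and $\Theta(E_2)\simeq\Theta(E_3)$ if $E_1$ is. So the negligible complexes form a triangulated subcategory. We show that every $E$ is negligible, by induction on the dimension of its support.

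\smallskip
{\it Finite support.} It is enough to treat $E=\cO_x$. By (D4) and base change, it suffices to show that
$${\mathcal K}=Rp_*\bigl(\LL\Lambda^t\cI\otimes\pi^*\LL F'(\cI_{E''})\bigr)$$
vanishes for $t\ge1$, for $F'$ of degree $k-t$, and for every perfect $E''$. Put
$${\mathcal Q}=R\xi_*\bigl(\cM^{t-1}\otimes\LL F'(\cI_{E''})\bigr).$$
If $t\ge2$, Lemma \ref{nested}(ii) shows that ${\mathcal K}$ is ${\mathcal Q}$ up to a shift and a twist. If $t=1$, it shows that ${\mathcal K}[1]$ is the cone of
\begin{equation}\label{eq:unit}
\RG(X^{[n]},\LL F'(\cI_{E''}))\otimes\cO_X\to{\mathcal Q}.
\end{equation}
For $k=1$ we may take $F'=\kk$. Then (\ref{eq:unit}) is the identity of $\cO_X$, by (\ref{eq:O}) and Lemma \ref{nested}(i).

Let $k\ge2$. The source of (\ref{eq:unit}) vanishes by induction, so we only need ${\mathcal Q}=0$. Apply (D2) to (\ref{eq:hecke}), and then apply Lemma \ref{nested}(i). The derived fibre of ${\mathcal Q}$ at a point $x$ is filtered by the complexes
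$$\RG\bigl(X^{[n-1]},\ \LL S^{t-1+c}(\cI'_x)\otimes\LL F'_{c,b}(E''|_x[-1]\otimes\cO,\ \cI'_{E''})\bigr),\qquad b+c=k-t.$$
By (D4) we may replace $F'_{c,b}$ by a product of two functors of one variable, and take out the constant factor. What remains is a functor of $(\cI'_x,\cI'_{E''})$ of total degree $k-1\le n-1$. It is acyclic by induction.

\smallskip
{\it Support of positive dimension.} Let $H$ be a very ample divisor. Choose a pencil in $|H|$ none of whose members contains a positive-dimensional component of ${\rm supp}\,E$. This is possible because containing a given curve imposes at least two conditions. For each member, the cone of $E(-H)\to E$ has support of smaller dimension, so it is negligible.

These maps form a morphism $E(-H)\boxtimes\cO(-1)\to E\boxtimes\cO$ on $X\times\PP^1$. By (D1) it induces a map of perfect complexes
$$\Theta(E(-H))\otimes\cO_{\PP^1}(-a)\to\Theta(E)\otimes\cO_{\PP^1}.$$
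This is an isomorphism on every derived fibre, hence an isomorphism. Since $a\ge1$, comparing cohomology sheaves gives $\Theta(E)=0$.
\end{pf}

\begin{pf}{ of Theorem \ref{stable}}
Both sides are perfect complexes whose formation commutes with base change. So we may work over an algebraically closed field. Apply (D2) to the triangle
$$\RG(X,E)\otimes\cO\to E^{[n]}\to\cI_{E[1]}.$$
The first step of the filtration of $F(E^{[n]})$ is $\LL F(\RG(X,E))\otimes\cO$. The other graded pieces have degree between $1$ and $k$ in $\cI_{E[1]}$. They are acyclic by (D4) and Proposition \ref{acyclic}. We conclude by (\ref{eq:O}).
\end{pf}

\begin{pf}{ of Corollary \ref{torsion}}
Here $\RG(X,L)=\ZZ[-2]$. The complex $\LL S^k(\ZZ[-2])$ is dual to $\LL\Gamma^k(\ZZ[2])$, which is $\LL S^k(\ZZ[4])[-2k]$ by d\'ecalage. Now $\LL S^k(\ZZ[4])$ is the chain complex of the pair $(SP^k,SP^{k-1})$ (\cite{DP}). This gives the formula. For $k$ prime, $H^{2k+3}(SP^k,SP^{k-1};\ZZ)$ contains a class of order $k$. It corresponds to the Bockstein of the first Steenrod power ($Sq^2$ if $k=2$) of the fundamental class of $K(\ZZ,4)$; see \cite{Nk}.
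\end{pf}

\begin{pf}{ of Lemma \ref{nested}}
Since $\Xi$ is Cohen--Macaulay of codimension $2$, there is a resolution $0\to\cV\to\cW\to\cI\to0$ by bundles of ranks $m$ and $m+1$, with $\det\cV\simeq\det\cW$. The same holds for $\cI'$.

Let $Y_{n,e}\subset X^{[n]}\times X$ be the locus where the socle of $\cO_Z$ at $x$ has dimension $e$. There the ideal of $Z$ has $e+1$ minimal generators at $x$. The fibres of $\rho$ over $Y_{n,e}$ are $\PP^{e-1}$, and those of $\sigma$ over $Y_{n-1,e'}$ are $\PP^{e'}$. At any point of $X^{[n-1,n]}$ we have $e'\ge e-1$. So for $e\ge1$,
$$\dim Y_{n,e}+e-1\le\max_{e'\ge e-1}(\dim Y_{n-1,e'}+e').$$
By induction on $n$, as in \cite{ES}, we obtain
\begin{equation}\label{eq:dim}
\dim Y_{n,e}\le2n+2-2e,\qquad\dim X^{[n-1,n]}\le2n.
\end{equation}

(i) The scheme $X^{[n-1,n]}$ parametrizes invertible quotients $\cM$ of $\cI'$. It is therefore the zero scheme of $\cV'\to\cO(1)$ in the bundle of invertible quotients of $\cW'$. By (\ref{eq:dim}) it has the expected codimension. So $\cM^t$ has a Koszul resolution with terms $\Lambda^j\cV'\otimes\cO(t-j)$, where $j<{\rm rk}\,\cW'$. These have no higher direct images. Their direct images form the complex (D3) for $\LL S^t\cI'$.

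(ii) We have $\ker(\cV|_{(Z,x)}\to\cW|_{(Z,x)})={\rm Tor}_2(\cO_Z,\cO_x)={\rm Hom}(\cO_x,\cO_Z)\otimes\omega_X|_x$, and this holds for points with values in any scheme. So $X^{[n-1,n]}$ is the zero scheme of $\ell\to\cW$ in the bundle of lines $\ell\subset\cV$, and $\ell$ restricts to $\cM\otimes\xi^*\omega_X$. Again the codimension is the expected one. The Koszul resolution of $\ell^{t-1}$ has the term $\Lambda^j\cW^*\otimes\ell^{j+t-1}$ in degree $-j$.

For $c\ge1$, the derived direct image of $\ell^c$ is $\det\cV\otimes\Gamma^{c-m}\cV[1-m]$. Put $u=m+1-j$ and use $\Lambda^j\cW^*=\Lambda^u\cW\otimes\det\cW^{-1}$. The terms with $j+t-1\ge1$ then push forward to the complex with $\Gamma^{t-u}\cV\otimes\Lambda^u\cW$ in degree $u-2$, with the Koszul differential. By (D3) this is $(\LL\Lambda^t\cI)[2-t]$. For $t\ge2$ there is no other term. For $t=1$ the remaining term is the subcomplex $\cO$.
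\end{pf}

\end{document}
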